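\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Kf}{K_5^{(3)}}
\newcommand{\piee}{\pi_{\wedge}}
\newcommand{\blank}{\,\cdot\,}
\let\eps=\varepsilon
\let\emptyset=\varnothing

\begin{document}

\title[Cliques of order five in hypergraphs with quasirandom links]
{A short proof for cliques of order five in $3$-uniform hypergraphs with quasirandom links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
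Berger, Piga, Reiher, R\"odl, and Schacht proved that the Tur\'an density of $\Kf$ in cherry-dense hypergraphs is $1/3$. In particular, quasirandom links of density above $1/3$ force a clique of order five. We give a short proof of this theorem.
\end{abstract}

\maketitle

\section{Introduction}

All hypergraphs in this article are $3$-uniform, and $\Kf$ is the complete hypergraph on five vertices. Erd\H os and S\'os~\cite{ES} initiated the study of Tur\'an problems in which the edges of the host hypergraph have to be evenly spread. There are several ways to make this requirement precise (see the survey~\cite{R}). The one considered here is due to Reiher, R\"odl, and Schacht~\cite{RRS}.

\begin{dfn}\label{def:dense}
Let $d\in[0,1]$ and $\eta>0$. A hypergraph $H=(V,E)$ is \emph{$(\eta,d,\wedge)$-dense} if for all $P,Q\subseteq V\times V$ the set
\[
K(P,Q)=\{(x,y,z)\in V^3\colon (x,y)\in P \text{ and } (y,z)\in Q\}
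\]
has at least $d\,|K(P,Q)|-\eta|V|^3$ members $(x,y,z)$ with $xyz\in E$.
\end{dfn}

The \emph{cherry Tur\'an density} $\piee(F)$ of a hypergraph $F$ is the supremum of those $d\in[0,1]$ for which, for every $\eta>0$, there are arbitrarily large $F$-free $(\eta,d,\wedge)$-dense hypergraphs. In~\cite{RRS} this parameter was determined for all cliques on at most sixteen vertices other than those of order $5$, $9$, and $10$, and the bounds $1/3\le\piee(\Kf)\le 1/2$ were obtained. The case of order five was then settled in~\cite{BPRRS}.

\begin{thm}[Berger, Piga, Reiher, R\"odl, and Schacht]\label{thm:main}
The cherry Tur\'an density of the clique of order five is
\[
\piee(\Kf)=\frac13\,.
\]
\end{thm}

Call a graph on $n$ vertices \emph{$(\delta,d)$-quasirandom} if every vertex set $X$ spans $d|X|^2/2\pm\delta n^2$ edges. In such a graph the number of adjacent pairs $(x,z)\in X\times Z$ is
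\[
e(X\cup Z)+e(X\cap Z)-e(X\setminus Z)-e(Z\setminus X)\ge d|X||Z|-4\delta n^2\,.
\]
The \emph{link graph} of a vertex $y$ of a hypergraph consists of the pairs $xz$ for which $xyz$ is an edge. If all link graphs are $(\delta,d)$-quasirandom, then summing the last estimate over $y$ shows that the hypergraph is $(4\delta,d,\wedge)$-dense. So Theorem~\ref{thm:main} has the following consequence, also stated in~\cite{BPRRS}.

\begin{cor}
For each $\eps>0$ there is $\delta>0$ such that a sufficiently large hypergraph contains $\Kf$ whenever its link graphs are all $(\delta,1/3+\eps)$-quasirandom. \qed
\end{cor}

Our aim is a simpler proof of Theorem~\ref{thm:main}. The argument in~\cite{BPRRS}, which is the only earlier one we know, passes to a reduced hypergraph, shows that a counterexample can be bicoloured, and finds a clique in the bicoloured setting. Most of that article is spent on the middle step. It analyses approximate holes by means of a transitivity lemma, a union lemma, and a density increment, each with its own error terms and applications of Ramsey's theorem.

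We keep this plan, but first replace the reduced hypergraph by a finite \emph{layered palette}. All the sampling and Ramsey theory is done in this replacement, which has nothing to do with the number $1/3$. In the palette, the bicolouring follows from two short lemmata about intersections of sets. They involve no error terms, and holes, unions, and the density increment are not needed at all.

The passage to palettes adapts the method of Lamaison~\cite{L}, who sampled vertices in rounds to show that palettes determine two other uniform Tur\'an densities. Lin, Ma, and Zhou~\cite{LMZ} also select vertices layer by layer in their characterisation of the hypergraphs with $\piee(F)=0$. Two ideas come from~\cite{BPRRS}: the doubling of vertices in Lemma~\ref{lem:double}, and the order in which the clique is assembled in Section~\ref{sec:clique}. The new ingredients are the density condition in Definition~\ref{def:paldense} and the argument for Lemma~\ref{lem:trans}. We use three results without proof: Ramsey's theorem, Hoeffding's inequality, and the general reduction to reduced hypergraphs (Theorem~\ref{thm:reduced}), which is the starting point of~\cite{BPRRS} as well.

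\section{Reduced hypergraphs and layered palettes}

We write $[r]=\{1,\dots,r\}$ and abbreviate $\{i,j\}$ to $ij$.

\begin{dfn}
A \emph{reduced hypergraph} $\cA$ consists of a finite \emph{index set} $I\subseteq\mathbb N$, disjoint, finite, nonempty vertex classes $\cP^{ij}$, one for each pair $ij$ of indices, and a set of edges. Each edge has one vertex in each of $\cP^{ij}$, $\cP^{ik}$, and $\cP^{jk}$ for some distinct $i,j,k\in I$.

It is \emph{$d$-dense} if for all distinct $i,j,k\in I$ any two vertices $P\in\cP^{ij}$ and $P'\in\cP^{ik}$ form an edge with at least $d|\cP^{jk}|$ vertices of $\cP^{jk}$. It \emph{supports $\Kf$} if for some five indices one can choose vertices $P^{ij}\in\cP^{ij}$ so that all ten triples $P^{ij}P^{ik}P^{jk}$ are edges.
\end{dfn}

The hypergraph regularity method enters only through the next statement. It is a special case of~\cite[Theorem~3.3]{R}, which applies to every forbidden hypergraph.

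\begin{thm}[Reiher]\label{thm:reduced}
The number $\piee(\Kf)$ is the supremum of those $d\in[0,1]$ for which there are $d$-dense reduced hypergraphs with arbitrarily many indices that do not support~$\Kf$.
\end{thm}

The lower bound in Theorem~\ref{thm:main} is given by a construction from~\cite{RRS}.

\begin{exmp}\label{ex:lower}
Let every $\cP^{ij}$ be a copy of $\mathbb Z/3\mathbb Z$, and let three vertices from $\cP^{ij}$, $\cP^{ik}$, and $\cP^{jk}$ form an edge if their sum is $1$. This reduced hypergraph is $1/3$-dense. If it supported $\Kf$, then adding the ten equations would count every chosen vertex three times and give $0\equiv10\pmod 3$, which is false.
\end{exmp}

For the upper bound we work with the following objects.

\begin{dfn}
A \emph{palette with $r$ layers} is a set $T\subseteq C^3$, where the set $C$ of \emph{colours} is partitioned into \emph{layers} $C_1,\dots,C_r$ of the same finite size $t\ge1$. It \emph{admits $\Kf$} if there are colours $x_{ij}$, one for each pair $ij\subseteq[5]$ and not necessarily distinct, with
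\[
(x_{ij},x_{ik},x_{jk})\in T\qquad\text{whenever } 1\le i<j<k\le5\,.
\]
It is \emph{bipartite} if each colour can be given one of two \emph{shades}, light or dark, so that every triple in $T$ contains both shades.
\end{dfn}

For $a,b\in C$ put $T(a,b,\blank)=\{x\in C\colon (a,b,x)\in T\}$, and define $T(a,\blank,b)$ and $T(\blank,a,b)$ in the same way.

\begin{dfn}\label{def:paldense}
A triple $(\ell,m,n)\in[r]^3$ is \emph{relevant} if its entries are distinct or if $\ell=m<n$. A palette $T$ with $r$ layers of size $t$ is \emph{$d$-dense} if for every relevant $(\ell,m,n)$ and all $a\in C_\ell$ and $b\in C_m$ each of the sets
\[
T(a,b,\blank)\,,\qquad T(a,\blank,b)\,,\qquad T(\blank,a,b)
\]
contains at least $dt$ colours from $C_n$.
\end{dfn}

In particular, the condition applies to any two colours, equal or not, from layers before~$C_n$. The upper bound now splits into three propositions, which are proved in Sections~\ref{sec:palette}, \ref{sec:bip}, and~\ref{sec:clique}, respectively.

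\begin{prop}\label{prop:palette}
Let $0<d<d'\le1$ and $r\in\mathbb N$. If a $d'$-dense reduced hypergraph with sufficiently many indices does not support $\Kf$, then there is a $d$-dense palette with $r$ layers that does not admit $\Kf$.
\end{prop}

\begin{prop}\label{prop:bip}
Let $d>1/3$. If a $d$-dense palette with thirteen layers does not admit $\Kf$, then its restriction to the first ten layers is bipartite.
\end{prop}

\begin{prop}\label{prop:clique}
Let $d>1/3$. Every bipartite $d$-dense palette with ten layers admits~$\Kf$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:reduced} and Example~\ref{ex:lower} give $\piee(\Kf)\ge1/3$. If this inequality were strict, then Theorem~\ref{thm:reduced} and Proposition~\ref{prop:palette} would yield, for some $d>1/3$, a $d$-dense palette with thirteen layers that does not admit $\Kf$. Its restriction to the first ten layers is still $d$-dense, and it is bipartite by Proposition~\ref{prop:bip}. This contradicts Proposition~\ref{prop:clique}.
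\end{proof}

\section{From reduced hypergraphs to palettes}\label{sec:palette}

We need Lamaison's selection lemma~\cite[Lemma~3.2]{L} and include its proof.

\begin{lemma}\label{lem:select}
For every $m\ge2$ the following holds for all sufficiently large finite sets $I\subseteq\mathbb N$. Suppose that for every pair $ij\subseteq I$ we are given a finite nonempty set $\Omega^{ij}$ and, for every $k\in I\setminus\{i,j\}$, a subset $B^{ij}_k\subseteq\Omega^{ij}$ with $|B^{ij}_k|\le|\Omega^{ij}|/6$. Then there are an $m$-element set $J\subseteq I$ and elements $\omega^{ij}\in\Omega^{ij}$ such that $\omega^{ij}\notin B^{ij}_k$ for all distinct $i,j,k\in J$.
\end{lemma}

\begin{proof}
Otherwise every $m$-element set $J\subseteq I$ contains a pair $ij$ such that the sets $B^{ij}_k$ with $k\in J\setminus\{i,j\}$ cover $\Omega^{ij}$. Record the positions of one such pair in the increasing enumeration of $J$. By Ramsey's theorem there are $6m+2$ indices all of whose $m$-element subsets have the same record. Among them, choose $i<j$ so that they separate the remaining $6m$ indices $k$ into three blocks of size $2m$. By averaging, some $\omega\in\Omega^{ij}$ lies in at most $m$ of the corresponding $6m$ sets $B^{ij}_k$. Hence each block contains at least $m$ indices $k$ with $\omega\notin B^{ij}_k$. Using only such indices, extend $\{i,j\}$ to an $m$-element set in which $i$ and $j$ occupy the recorded positions. Then $\omega$ is not covered, a contradiction.
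\end{proof}

Hoeffding's inequality~\cite{H} is used in the following form: if $t$ independent events each have probability at least $d'>d$, then the probability that fewer than $dt$ of them occur is at most $\exp(-2(d'-d)^2t)$.

\begin{proof}[Proof of Proposition~\ref{prop:palette}]
Choose $t$ so large that
\[
M=6r^3t^2\quad\text{and}\quad \delta=\exp\bigl(-2(d'-d)^2t\bigr)
\qquad\text{satisfy}\qquad (6M)^r\delta<1\,.
\]
Let $C$ be the union of disjoint $t$-element sets $C_1,\dots,C_r$, and let $\cA$ be the given reduced hypergraph. We shall construct maps $h^{ij}\colon C\to\cP^{ij}$ for all pairs $ij$ from a large set of indices.

A \emph{test} consists of an ordered triple $(i,j,k)$ of distinct indices, a relevant triple $(\ell,m,n)$, and two colours $a\in C_\ell$ and $b\in C_m$. The test \emph{fails} if
\[
h^{ij}(a)\,h^{ik}(b)\,h^{jk}(c)\in E(\cA)
\]
holds for fewer than $dt$ colours $c\in C_n$. Any set of three indices carries at most $6(rt)^2r=M$ tests.

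We define the maps one layer at a time, while passing to index sets $I_0\supseteq I_1\supseteq\dots\supseteq I_r$, where $I_0$ is the index set of $\cA$. After stage $s$ the maps $h^{ij}$ with $ij\subseteq I_s$ are defined on $C_1\cup\dots\cup C_s$. The \emph{risk} of a test is then the probability that it fails if all missing values are chosen independently and uniformly from their vertex classes. Conditioning on $h^{ij}(a)$ and $h^{ik}(b)$, we see from the $d'$-density of $\cA$ and Hoeffding's inequality that
\begin{equation}\label{eq:fresh}
\text{the risk is at most $\delta$ as long as $s<n$, whatever values have been chosen.}
\end{equation}
We maintain the following property, which for $s=0$ follows from~\eqref{eq:fresh}:
\begin{equation}\label{eq:risk}
\text{after stage $s$, every test with indices in $I_s$ has risk at most $(6M)^s\delta$.}
\end{equation}

In stage $s\ge1$ we have to choose, for each pair $ij$, a member of the set $\Omega^{ij}$ of all maps $C_s\to\cP^{ij}$. Consider a test with indices in $I_{s-1}$. If none of $\ell,m,n$ equals $s$, its risk does not change. If at least two of them equal $s$, then relevance gives $\ell=m=s<n$, and~\eqref{eq:fresh} applies. If exactly one of them equals $s$, the new risk depends on the choice made for just one of the three pairs of indices, and its average over this choice is the old risk. By Markov's inequality, the proportion of choices for this pair that push the risk above $(6M)^s\delta$ is at most $1/(6M)$.

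Let $B^{ij}_k\subseteq\Omega^{ij}$ consist of the choices for $ij$ that have this effect on some test of the last kind carried by $\{i,j,k\}$. Then $|B^{ij}_k|\le|\Omega^{ij}|/6$. So Lemma~\ref{lem:select} provides a set $I_s\subseteq I_{s-1}$ and choices for its pairs that satisfy~\eqref{eq:risk}. Moreover, $I_s$ can have any prescribed size if $I_{s-1}$ is large enough.

After stage $r$ every risk is $0$ or $1$. Since $(6M)^r\delta<1$, no test with indices in $I_r$ fails. Thus for all $i<j<k$ in $I_r$ the palette
\[
T^{ijk}=\bigl\{(a,b,c)\in C^3\colon h^{ij}(a)\,h^{ik}(b)\,h^{jk}(c)\in E(\cA)\bigr\}
\]
is $d$-dense: the three conditions of Definition~\ref{def:paldense} are the tests for $(i,j,k)$, $(j,i,k)$, and $(k,i,j)$. There are at most $2^{(rt)^3}$ palettes on $C$, and $I_r$ can be made as large as we wish. So Ramsey's theorem gives five indices, which we may call $1,\dots,5$ in increasing order, for which all ten palettes $T^{ijk}$ equal the same palette $T$. If colours $x_{ij}$ showed that $T$ admits $\Kf$, then the vertices $h^{ij}(x_{ij})$ would show that $\cA$ supports $\Kf$. Hence $T$ is as required.
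\end{proof}

\section{Bipartitioning palettes without cliques}\label{sec:bip}

Throughout this section $d>1/3$, and $T$ is a $d$-dense palette with thirteen layers that does not admit $\Kf$. We write $D=C_1\cup\dots\cup C_{10}$. For each colour $a$ set
\[
a^-=T(\blank,a,a)\qquad\text{and}\qquad a^+=T(a,a,\blank)\,.
\]
If $a\notin C_{13}$, we call these two sets \emph{links}. Every link contains more than a third of $C_{13}$. Therefore links are nonempty and
\begin{equation}\label{eq:three}
\text{no three links are pairwise disjoint.}
\end{equation}

The absence of $\Kf$ is used only through the next lemma, an analogue for palettes of~\cite[Lemma~4.6]{BPRRS}.

\begin{lemma}\label{lem:double}
For every $(a,b,c)\in T$ at most one of the sets
\[
a^-\cap b^-\,,\qquad a^+\cap c^-\,,\qquad b^+\cap c^+
\]
is nonempty.
\end{lemma}

\begin{proof}
Take three points $1<2<3$ and give the pairs $12$, $13$, $23$ the colours $a$, $b$, $c$. Associate the three sets, in the order listed, with the points $1$, $2$, $3$. Suppose that two of the sets are nonempty. Replace each of the two corresponding points by two consecutive twins, and colour the pair of twins with a member of its set. All other pairs inherit their colours.

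Among the resulting five points, a triple without twins has the pattern $(a,b,c)\in T$. Any other triple consists of two twins, whose pair has some colour $x$, and a third point joined to both of them in the same colour $y$. If the third point comes last, then the pattern is $(x,y,y)$, and we have chosen $x\in y^-$. If it comes first, then the pattern is $(y,y,x)$, and we have chosen $x\in y^+$. So all ten patterns are in $T$, contrary to our assumption on $T$.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:trans}
Let $a,b,c\in D$ be not necessarily distinct. If $b^-$ meets both $a^-$ and $c^-$, then $a^+$ meets $c^+$. The same holds with the signs $-$ and $+$ exchanged.
\end{lemma}

\begin{proof}
Choose a colour $w\in T(a,b,\blank)\cap C_{11}$ and consider the sets
\[
X=T(a,b,\blank)\,,\qquad Y=T(c,b,\blank)\,,\qquad Z=T(w,w,\blank)\,.
\]
As $a^-\cap b^-$, $c^-\cap b^-$, and $w^-\cap w^-$ are nonempty, Lemma~\ref{lem:double} yields
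\begin{align*}
x^+\cap b^+=\emptyset\quad\text{and}\quad x^-\cap a^+=\emptyset&\qquad\text{for all } x\in X\,,\\
x^+\cap b^+=\emptyset\quad\text{and}\quad x^-\cap c^+=\emptyset&\qquad\text{for all } x\in Y\,,\\
x^+\cap w^+=\emptyset&\qquad\text{for all } x\in Z\,.
\end{align*}
In particular, $w^+\cap b^+=\emptyset$, because $w\in X$.

Each of $X$, $Y$, and $Z$ contains more than a third of $C_{12}$, so some $x\in C_{12}$ belongs to two of them. If $Z$ were one of these two, then the links $x^+$, $w^+$, and $b^+$ would be pairwise disjoint, contrary to~\eqref{eq:three}. Hence $x\in X\cap Y$. Now the link $x^-$ is disjoint from both $a^+$ and $c^+$, and~\eqref{eq:three} shows that $a^+$ meets $c^+$.

For the second assertion, apply the first one to the reversed palette $\{(z,y,x)\colon(x,y,z)\in T\}$. This palette is $d$-dense as well, it does not admit $\Kf$ (reverse the order of $[5]$), and in it the sets $a^-$ and $a^+$ change places.
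\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bip}]
For $a,b\in D$ write $a\sim b$ if $a^-$ meets $b^-$. This relation is reflexive and symmetric. The case $b=c$ of the two assertions of Lemma~\ref{lem:trans} shows that
\begin{equation}\label{eq:both}
a\sim b\quad\Longleftrightarrow\quad a^+\cap b^+\ne\emptyset\,.
\end{equation}
With this in hand, the first assertion says that $\sim$ is transitive. So $\sim$ is an equivalence relation, and by~\eqref{eq:three} it has at most two classes. Suppose that all entries of some $(a,b,c)\in T\cap D^3$ belong to the same class. Then $a^-\cap b^-\neq\emptyset$ and, by~\eqref{eq:both}, also $b^+\cap c^+\ne\emptyset$. This contradicts Lemma~\ref{lem:double}. Thus the equivalence classes can serve as the two shades.
\end{proof}

\section{Cliques of order five in bipartite palettes}\label{sec:clique}

We choose the ten colours in essentially the same order as in~\cite[Section~5]{BPRRS}. The two counting claims used there are replaced by two applications of one inequality.

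\begin{lemma}\label{lem:cycle}
Let $y_1,\dots,y_4$ be independent random variables with finite ranges, and put $y_0=y_4$. For $i\in[4]$ let $g_i=g_i(y_{i-1},y_i)$ take values in $[0,1]$. Suppose that for every fixed $y_{i-1}$ the average of $g_i$ over $y_i$ equals $p$ if $i$ is odd and $q$ if $i$ is even. Then
\[
\EE[g_1g_2g_3g_4]\ge pq(p+q-1)\,.
\]
\end{lemma}

\begin{proof}
Since $g_1g_2\ge g_1+g_2-1$, the left side is at least
\[
\EE[g_1g_3g_4]+\EE[g_2g_3g_4]-\EE[g_3g_4]=p^2q+pq^2-pq\,.
\]
Here the three expectations are evaluated by averaging over the variables in the orders $(y_1,y_4,y_3)$, $(y_4,y_3,y_2)$, and $(y_4,y_3)$, respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:clique}]
Let $T$ be a bipartite $d$-dense palette with ten layers of size~$t$. Given three distinct layers and colours of the same shade from two of them, at least $dt$ colours of the third layer complete these two to a triple in $T$, and all such colours have the opposite shade. Some shade occurs in at least three layers, so the opposite shade occurs in every layer. Repeating this argument, we see that every layer contains both shades.

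Sort the layers by their numbers of light colours, and let $\beta t$ be this number for the fifth layer. Then $0<\beta<1$. Five layers have at most $\beta t$ light colours each, and we assign them bijectively to the \emph{sides} $12,23,34,45,15$ of a pentagon. The other five have at most $(1-\beta)t$ dark colours each, and we assign them bijectively to the \emph{diagonals} $13,24,35,14,25$. Let $X_e$ be the set of light colours in the layer of $e$ if $e$ is a side, and the set of dark colours in that layer if $e$ is a diagonal. We shall find colours $x_e\in X_e$ showing that $T$ admits $\Kf$.

Put $p=d/\beta$ and $q=d/(1-\beta)$. Then $p+q=pq/d<3pq\le p^2+pq+q^2$, that is,
\begin{equation}\label{eq:Delta}
\Delta=p^2+pq+q^2-p-q>0\,.
\end{equation}

Every triangle on $[5]$ consists of one pair $e$ and two pairs $e'$, $e''$ of the other kind. This matches the ten triangles with the ten pairs $e$ as follows.
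\[
\begin{array}{c|ccccc}
\text{side } e&12&23&34&45&15\\
e',e''&14,24&25,35&13,14&24,25&13,35\\ \hline
\text{diagonal } e&13&24&35&14&25\\
e',e''&12,23&23,34&34,45&15,45&12,15
\end{array}
\]
Call $e$ \emph{satisfied} if its triangle $i<j<k$ has $(x_{ij},x_{ik},x_{jk})\in T$. For fixed $x_{e'}\in X_{e'}$ and $x_{e''}\in X_{e''}$, let $\alpha$ be the proportion of colours $x_e\in X_e$ that satisfy $e$. By the first paragraph, $\alpha\ge dt/|X_e|$. This is at least $p$ for a side and at least $q$ for a diagonal. Define
\[
f_e=f_e(x_e,x_{e'},x_{e''})=
\begin{cases}
p/\alpha&\text{if $e$ is a satisfied side,}\\
q/\alpha&\text{if $e$ is a satisfied diagonal,}\\
0&\text{otherwise.}
\end{cases}
\]
Then $0\le f_e\le1$, and the average of $f_e$ over $x_e$ is always exactly $p$ for a side and exactly $q$ for a diagonal. It remains to make all ten functions positive. We fix the colours in four steps. Expectations refer to independent uniform choices of those $x_e\in X_e$ that have not yet been fixed.

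\smallskip
\noindent\textbf{First step.} Since $\EE[f_{14}]=q$, we can fix $x_{14}$ in such a way that afterwards
\begin{equation}\label{eq:14}
\EE[f_{14}]\ge q\,.
\end{equation}
From now on $f_{14}$ is a function of $x_{15}$ and $x_{45}$ alone.

\smallskip
\noindent\textbf{Second step.} For every value of $x_{23}$, Lemma~\ref{lem:cycle} applies to the variables $x_{12},x_{13},x_{34},x_{24}$ and the functions $f_{12},f_{13},f_{34},f_{24}$. Moreover, averaging over $x_{12}$ and $x_{34}$ gives $\EE[f_{12}f_{34}]=p^2$. Hence
\[
\EE\bigl[f_{12}f_{34}\bigl(f_{13}f_{24}-(1-p)\bigr)\bigr]\ge pq(p+q-1)-p^2(1-p)=p\Delta>0\,.
\]
As $f_{12}f_{34}$ does not depend on $x_{23}$, we can fix $x_{12},x_{13},x_{34},x_{24}$ so that $f_{12}f_{34}>0$ and
\begin{equation}\label{eq:23}
\EE[f_{13}f_{24}]>1-p\,.
\end{equation}
From now on $f_{13}f_{24}$ is a function of $x_{23}$ alone.

\smallskip
\noindent\textbf{Third step.} Lemma~\ref{lem:cycle} also applies to $x_{15},x_{25},x_{45},x_{35}$ and $f_{15},f_{25},f_{45},f_{35}$. Averaging first over $x_{25}$ and $x_{35}$ and then using~\eqref{eq:14}, we get $\EE[f_{25}f_{35}(1-f_{14})]\le q^2(1-q)$. Hence
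\begin{align*}
\EE[f_{15}f_{25}f_{45}f_{35}f_{14}]
&\ge\EE[f_{15}f_{25}f_{45}f_{35}]-\EE[f_{25}f_{35}(1-f_{14})]\\
&\ge pq(p+q-1)-q^2(1-q)=q\Delta>0\,.
\end{align*}
None of these five functions depends on $x_{23}$, so we can fix $x_{15},x_{25},x_{45},x_{35}$ to make all of them positive.

\smallskip
\noindent\textbf{Fourth step.} Only $x_{23}$ is left, and $\EE[f_{23}]=p$. By~\eqref{eq:23},
\[
\EE[f_{13}f_{24}f_{23}]\ge\EE[f_{13}f_{24}]+\EE[f_{23}]-1>0\,.
\]
So some choice of $x_{23}$ makes the last three functions positive. Now all ten pairs are satisfied, and $T$ admits $\Kf$.
\end{proof}

\section{Concluding remarks}

The two kinds of relevant triples serve different purposes. Section~\ref{sec:bip} uses only that two colours, possibly equal, have many completions in every later layer. Section~\ref{sec:clique} uses only three distinct layers, but in every order.

The first property alone would not be enough. To see this, order the colours linearly, layer after layer, and make half of each layer light and the other half dark. Let $T$ consist of the triples whose two largest entries, counted with multiplicity, differ in shade. Any two colours are completed by half of every later layer, and $T$ is bipartite. If $T$ admitted $\Kf$, then the two shades would form the sides and the diagonals of a pentagon, as there is no monochromatic triangle. A pair with the smallest colour would then lie in a triangle whose other two pairs have the opposite shade, and the pattern of that triangle is not in $T$.

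Finally, the proof of Proposition~\ref{prop:palette} works for cliques of any order. Layered palettes may therefore also be useful for $\piee(K_9^{(3)})$ and $\piee(K_{10}^{(3)})$, which to our knowledge are still undetermined.

\end{document}
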